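\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\Kb}{\overline K}
\newcommand{\hh}{\widehat h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Lehmer's problem for lifts of Frobenius]{The higher dimensional Lehmer problem for lifts of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^N$ over a number field whose reduction at one finite place $v$ is purely inseparable. We show that a point which is unramified above $v$ and has a Zariski dense orbit has canonical height at least $c(\eps)\,\omega^{-1-\eps}$, where $\omega$ is the least degree of a hypersurface through its conjugates. In particular, the height is at least $c(\eps)D^{-1/N-\eps}$ for a point of degree $D$. Both exponents are optimal up to $\eps$. The degrees may be taken over the maximal abelian extension unramified at $v$. For ramified points the bound holds with a loss which is polynomial in the ramification index. This is an analogue of a theorem of Amoroso and David for dynamical systems with no underlying group. The proof uses a single prime, and an extrapolation that runs both forwards and backwards along the orbit.
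\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article bounds from below the canonical height attached to an endomorphism of projective space, in terms of the obstruction degree of the point. We treat the endomorphisms which lift a Frobenius map at one place, in every dimension. We then deduce that the Galois orbits of certain natural families of points are almost as large as possible.

The model is the multiplicative group. Dobrowolski \cite{Dob} proved Lehmer's conjecture up to a power of the logarithm of the degree. Amoroso and David \cite{AD} extended his theorem to $\mathbb G_m^N$: a point with multiplicatively independent coordinates has height at least $c\,\omega^{-1}(\log 3\omega)^{-\kappa}$, where $\omega$ is the least degree of a hypersurface over $\Q$ through it. They conjectured that the logarithm can be removed. Amoroso and Viada \cite{AV} simplified and sharpened the proof. David and Hindry \cite{DH} treated abelian varieties with complex multiplication, and Amoroso--Zannier \cite{AZ} and Delsinne \cite{Del} replaced the base field by its maximal abelian extension. These proofs use the group law, and a supply of endomorphisms that lift Frobenius at many primes.

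For a dynamical system, the analogue of Lehmer's conjecture is recorded in \cite[Conjecture 15.2]{BIJ}. For an arbitrary rational map of $\PP^1$, Baker's count of small points \cite{Bak} gives a lower bound that decays exponentially with the degree, and Looper \cite{Loo} has extended his estimates to higher dimension. Habegger and Schmidt \cite{HS1,HS2} obtained polynomial bounds for some classes of polynomials in one variable. The work closest to ours is that of Mello \cite{Mel1,Mel2}, who gives bounds of Dobrowolski type for polynomials of Frobenius type, and for elliptic curves with a supersingular prime. These results are one-dimensional. We know of no earlier bound with the optimal exponent in dimension $N\ge2$, apart from maps that come from algebraic groups.

The new point in our argument is a symmetry. After a few iterations, the Galois orbits of successive iterates of a point are congruent to one another modulo a high power of the prime. An auxiliary polynomial can therefore be extrapolated from an iterate to an \emph{earlier} one as easily as to a later one. This replaces the descent of Amoroso and David, which relies on a choice among many primes.

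\subsection{Places, heights and obstruction degree.}
Let $K$ be a number field with algebraic closure $\Kb$. Let $f\colon\PP^N\to\PP^N$ be a morphism of degree $d\ge2$ defined over $K$. Its canonical height \cite{CS} is
\[
\hh(x)=\lim_{n\to\infty}d^{-n}h(f^n(x)),
\]
where $h$ is the absolute logarithmic Weil height. It is non-negative and invariant under $\Gal(\Kb/K)$. It satisfies $\hh\circ f=d\,\hh$ and $\hh=h+O(1)$. A subvariety $V$ is \emph{preperiodic} if the set $\{f^n(V)\}_{n\ge0}$ is finite.

Fix a finite place $v$ of $K$, with residue field $k_v$ of characteristic $p$.

\begin{definition}
The map $f$ is \emph{of Frobenius type at $v$} if $d$ is a power of $p$, if $f$ has good reduction at $v$, and if the reduction is $A\circ[x_0^d:\dots:x_N^d]$ for some $A\in\PGL_{N+1}(k_v)$.
\end{definition}

For instance, any morphism $[x_0^d+pG_0:\dots:x_N^d+pG_N]$ is of Frobenius type at $p$, when $d$ is a power of $p$ and the $G_i$ are forms of degree $d$ with integer coefficients.

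\begin{definition}
A Galois extension $\cK\subset\Kb$ of $K$ is \emph{admissible} if it is unramified at $v$ and the Frobenius elements at $v$ are central in $\Gal(\cK/K)$.
\end{definition}

The field $K$ is admissible. So are the maximal abelian extension unramified at $v$, the maximal extension in which $v$ splits completely, and their compositum.

For a finite non-empty set $Y\subset\PP^N(\Kb)$, let $\omega(Y)$ be the least degree of a non-zero form vanishing on $Y$. If $Y$ is stable under $\Gal(\Kb/\cK)$, such a form can be chosen over $\cK$. To a point $x\in\PP^N(\Kb)$ we attach three integers:
\begin{itemize}
\item its degree $D=[\cK(x):\cK]$;
\item its \emph{obstruction degree} $\omega$, which is $\omega(X)$ for the orbit $X$ of $x$ under $\Gal(\Kb/\cK)$;
\item the largest ramification index $e$ of $K(x)/K$ above $v$.
\end{itemize}
Counting dimensions gives $\omega\le ND^{1/N}$. The analogue of the conjecture of Amoroso and David is the inequality $\hh(x)\ge c/\omega$ for all points with a Zariski dense orbit.

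\subsection{Main results.}
\begin{theorem}\label{T-main}
Let $f$ be of Frobenius type at $v$ and let $\eps>0$. There is a constant $c=c(f,v,\eps)>0$ with the following property. For every admissible field $\cK$ and every $x\in\PP^N(\Kb)$ whose forward orbit is Zariski dense,
\[
\hh(x)\ge c\,\Omega^{-1-\eps},\qquad\text{where }\ \Omega=\min\{e^N\omega,\ eD^{1/N}\}.
\]
\end{theorem}

For points unramified above $v$, this is the conjectured inequality up to $\eps$. It falls short of the full conjecture in three respects: the exponent $\eps$, the hypothesis on $f$, and the dependence on $e$, which we have not been able to remove. The examples of \S\ref{S-example} show that the exponent $-1$ cannot be improved, and that the density hypothesis is needed.

Theorem \ref{T-main} follows from a more precise statement, which locates the points that violate the bound.

\begin{theorem}\label{T-precise}
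Let $f$ be of Frobenius type at $v$ and let $\eps>0$. There are constants $c,C>0$, depending only on $f$, $v$ and $\eps$, with the following property. Let $\cK$ be admissible, and suppose that $x\in\PP^N(\Kb)$ satisfies $\hh(x)<c\,\Omega^{-1-\eps}$. Then there are an integer $a\ge0$ and a preperiodic $\cK$-irreducible subvariety $V\subsetneq\PP^N$ such that
\[
f^a(x)\in V,\qquad d^a\le Ce\,\Omega^{\eps},\qquad \deg V\le C\,\Omega^{N(1+\eps)}.
\]
\end{theorem}

Indeed, in this situation the orbit of $f^a(x)$ lies in a finite union of proper subvarieties, so the orbit of $x$ is not dense.

\subsection{Applications.}
Take $\cK=K$, so that $e\le D$. Theorem \ref{T-main} then gives the polynomial bound $\hh(x)\ge c\,D^{-1-1/N-\eps}$ for every point with a dense orbit. In dimension at least two it also gives Lehmer's inequality itself, unless the point is very ramified.

\begin{corollary}\label{C-lehmer}
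Let $N\ge2$, let $f$ be of Frobenius type at $v$, and let $0<\eta\le 1-1/N$. There is $c>0$ such that $\hh(x)\ge c/D$ for every point $x$ with a Zariski dense orbit and with $e\le D^{1-1/N-\eta}$.
\end{corollary}

Here one has $\Omega\le D^{1-\eta}$, and it suffices to take $\eps=\eta$.

Some families of small points are automatically unramified. For these the theorem gives Galois orbits of almost maximal size.

\begin{corollary}\label{C-orbits}
Let $f$ be of Frobenius type at $v$ and let $\cK$ be admissible. Let $u$ be a non-constant endomorphism of $\PP^N$ over $K$ with good reduction at $v$, and let $\eps>0$. There is $c>0$ such that, for all $n\ge1$, every fixed point $x$ of $u\circ f^n$ whose $f$-orbit is Zariski dense satisfies
\[
[\cK(x):\cK]\ge c\,d^{Nn(1-\eps)}.
\]
\end{corollary}

The map $u\circ f^n$ has only $O(d^{Nn})$ fixed points. Those with a dense $f$-orbit therefore fall into $O(d^{Nn\eps})$ Galois orbits.

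The theorem also has a consequence in dimension one, where several points are considered at once.

\begin{corollary}\label{C-tuples}
Let $f\colon\PP^1\to\PP^1$ be of Frobenius type at $v$. Let $N\ge1$ and $\eps>0$. There is $c>0$ with the following property. Suppose that $\alpha_1,\dots,\alpha_N$ lie in $\PP^1(E)$, where $E/K$ has degree $D$ and is unramified above $v$. If the orbit of $(\alpha_1,\dots,\alpha_N)$ under $f\times\dots\times f$ is Zariski dense in $(\PP^1)^N$, then
\[
\hh(\alpha_1)+\dots+\hh(\alpha_N)\ge c\,D^{-1/N-\eps}.
\]
\end{corollary}

We prove Corollary \ref{C-tuples} in \S\ref{S-tuples}. The proof of Corollary \ref{C-orbits} is short enough to give at once.

\begin{proof}[Proof of Corollary \ref{C-orbits}]
The map $u\circ f^n$ has good reduction at $v$, and the differential of its reduction vanishes. Its graph therefore meets the diagonal transversally at every point of the special fibre. So its scheme of fixed points is finite and \'etale over the valuation ring of $v$, and $e=1$.

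We have $\hh\circ u=(\deg u)\,\hh+O(1)$. Evaluating at $f^n(x)$ gives $(d^n\deg u-1)\,\hh(x)=O(1)$, hence $\hh(x)=O(d^{-n})$. Theorem \ref{T-main} now gives $D^{(1+\eps)/N}\ge c'd^n$, which implies the claim.
\end{proof}

\subsection{Strategy of the proof.}
Suppose for simplicity that $\cK=K$ and $e=1$. Let $X_a$ be the Galois orbit of $f^a(x)$. The map $f$ contracts the residue discs at $v$, and modulo $v$ it acts as a Galois automorphism. So the sets $X_a$ with $a\ge m$ all coincide modulo $v^m$. We take $m$ of size $\eps\log\omega$, which multiplies heights and degrees by at most $\omega^{O(\eps)}$.

As in Dobrowolski's method, we construct a form of small height vanishing to order $T$ on one of these sets. The product formula forces it to vanish on the others as soon as $Tm$ exceeds a multiple of $\log\omega$. Thus $T$ depends on $\eps$ alone. The construction uses a basis of forms adapted to $f$, so that only $\hh$, and not $h$, enters the estimates.

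It follows that any bounded number of consecutive sets $X_a$ lie on one hypersurface, of degree $O(T^2\omega(X_m))$. A zero estimate then shows that either a preperiodic subvariety appears, or $\omega(X_a)$ is much smaller than $\omega(X_m)$ for some $a$. Extrapolating backwards, from $X_a$ to $X_m$, rules out the second case.

\subsection{Plan of the article.}
Section \ref{S-basis} constructs the adapted basis and estimates it at every place. Section \ref{S-cong} proves the congruences at $v$. These are combined in Section \ref{S-extra} to give the extrapolation. Section \ref{S-zero} contains the zero estimate. In Section \ref{S-proofs} we prove Theorem \ref{T-precise} and Corollary \ref{C-tuples}, and give the examples.

\section{Forms adapted to the dynamics}\label{S-basis}

\subsection{Normalization.}\label{S-norm}
Choose $n$ such that $q_0=d^n$ is a power of $|k_v|$. The reduction of $f^n$ is $B\circ[x_0^{q_0}:\dots:x_N^{q_0}]$ with $B\in\PGL_{N+1}(k_v)$. The two factors commute, and $B$ has finite order. So some iterate of $f$ reduces to $[x_0^q:\dots:x_N^q]$, where $q$ is its degree and is a power of $|k_v|$.

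Passing to an iterate changes neither $\hh$ nor the set of preperiodic subvarieties. It is therefore enough to prove Theorem \ref{T-precise} for this iterate. Until the end of \S\ref{S-mainproof} we assume that $f$ has degree $q$, and that it has a homogeneous lift $F=(F_0,\dots,F_N)$ over $K$ with
\begin{equation}\label{e-lift}
F_i=x_i^q+\pi H_i .
\end{equation}
Here $\pi$ is a uniformizer at $v$, and the forms $H_i$ have $v$-integral coefficients.

\subsection{Green functions.}
For a place $w$ of a number field $E$, let $|\cdot|_w$ extend the usual absolute value of $\Q$, and put $n_w=[E_w:\Q_w]/[E:\Q]$. The product formula reads $\sum_w n_w\log|\alpha|_w=0$ for $\alpha\in E^*$. We write $\|\cdot\|_w$ for the maximum norm.

Let $w$ be a place of $K$. Since the $F_i$ have no common zero, there is $\kappa_w\ge0$ such that
\[
\bigl|\log\|F(z)\|_w-q\log\|z\|_w\bigr|\le\kappa_w
\]
for all non-zero $z\in\overline{K_w}^{N+1}$. We can take $\kappa_w=0$ at $v$ and at almost all places. The Green function
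\[
G_w(z)=\lim_{n\to\infty}q^{-n}\log\|F^n(z)\|_w
\]
satisfies
\[
G_w\circ F=q\,G_w,\qquad G_w(\lambda z)=G_w(z)+\log|\lambda|_w,\qquad \bigl|G_w-\log\|\cdot\|_w\bigr|\le\kappa_w .
\]
If $z\in E^{N+1}$ lifts a point $y$, with $E\supset K$, then
\begin{equation}\label{e-decomp}
\hh(y)=\sum_w n_wG_w(z),
\end{equation}
where $w$ runs over the places of $E$; see \cite{CS,KS}. A place of $E$ inherits all the constants attached to the place of $K$ below it.

\subsection{The basis.}
Let $S_L$ be the space of forms of degree $L$ over $K$. For a multi-index $I$, let $\partial^IP(z)$ be the coefficient of $y^I$ in $P(z+y)$. Bases of the following kind were used by Looper \cite{Loo}. We need to control their derivatives as well.

\begin{proposition}\label{P-basis}
There are constants $\gamma_w\ge0$, equal to zero for almost all places $w$ of $K$, with the following property. For every $L\ge2$, the space $S_L$ has a basis $\cB_L$ of forms with $v$-integral coefficients such that
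\begin{equation}\label{e-basis}
\log|\partial^Ib(z)|_w\le (L-|I|)\,G_w(z)+\gamma_w(|I|+1)\log(L+1)
\end{equation}
for all $b\in\cB_L$, all $|I|\le L$, all places $w$ and all $z\ne0$.
\end{proposition}

Put $M=(N+1)(q-1)$. The proof rests on the following lemma.

\begin{lemma}\label{L-span}
Let $L\ge1$ and $k=\lfloor\log_qL\rfloor$. The space $S_L$ is spanned by its elements of the form
\begin{equation}\label{e-prod}
b=\mu_0\cdot(\mu_1\circ F)\cdots(\mu_k\circ F^k),
\end{equation}
where the $\mu_i$ are monomials of degree at most $M$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P-basis}]
Extract a basis $\cB_L$ from the products \eqref{e-prod}. Its elements have $v$-integral coefficients by \eqref{e-lift}.

Put $R_w=\exp(\kappa_w)$ if $w$ is finite, and $R_w=\exp(\kappa_w)+1$ if $w$ is infinite. Let $A_w\ge1$ be a Lipschitz constant for $F$ on the ball $\|z\|_w\le R_w$. At almost all places we can take $R_w=A_w=1$.

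Suppose first that $G_w(z)\le0$. Then $\|F^i(z)\|_w\le\exp(\kappa_w)$ for all $i\ge0$. Let $\|y\|_w\le A_w^{-k}$. By induction on $i\le k$, the point $F^i(z+y)$ stays in the ball of radius $R_w$, and
\[
\|F^i(z+y)-F^i(z)\|_w\le A_w^{i-k}\le1 .
\]
Hence $|b(z+y)|_w\le R_w^{M(k+1)}$. Cauchy's inequality holds at finite places as well as infinite ones, and it gives
\[
|\partial^Ib(z)|_w\le R_w^{M(k+1)}A_w^{k|I|}.
\]
Since $k+1\le3\log(L+1)$, the logarithm of the right side is at most $\gamma_w(|I|+1)\log(L+1)$, with $\gamma_w=3(M\log R_w+\log A_w)$.

For a general $z$, apply this to $\lambda z$, with $G_w(\lambda z)\le0$ arbitrarily close to $0$. As $\partial^Ib$ is homogeneous of degree $L-|I|$, we obtain \eqref{e-basis}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-span}]
The $F_i$ form a regular sequence, so the ideal they generate contains every form of degree greater than $M$. Hence the monomials of degree at most $M$ generate $K[x_0,\dots,x_N]$ as a module over $K[F_0,\dots,F_N]$. So $S_L$ is spanned by products $\mu_0\cdot(P\circ F)$, where $\deg\mu_0\le M$ and $P$ is a form of degree at most $L/q$. If $P$ is not constant, we apply the lemma to $P$, by induction on $L$.
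\end{proof}

\section{Congruences along orbits}\label{S-cong}

\subsection{Contraction.}
Let $\val$ be the valuation on $\overline{K_v}$ with $\val(\pi)=1$. Let $t>0$ be real, and let $y,y'\in\PP^N(\overline{K_v})$. We write $y\equiv_ty'$ if these points have lifts $z,z'$ of norm one with $\val(z_i-z_i')\ge t$ for all $i$. This is an equivalence relation, and it is preserved by $\Gal(\overline{K_v}/K_v)$.

\begin{lemma}\label{L-contract}
If $y\equiv_ty'$, then $f(y)\equiv_{t'}f(y')$ with $t'=\min\{qt,t+1\}$.
\end{lemma}

\begin{proof}
The lifts $F(z)$ and $F(z')$ have norm one. The difference $z_i^q-z_i'^{\,q}$ is congruent to $(z_i-z_i')^q$ modulo $p\,(z_i-z_i')$. The difference $\pi H_i(z)-\pi H_i(z')$ has valuation at least $t+1$. Since $\val(p)\ge1$, the claim follows from \eqref{e-lift}.
\end{proof}

\subsection{The twisted orbit.}\label{S-twist}
Fix an admissible field $\cK$. Its Frobenius element at $v$ is central, so it does not depend on the choice of a place above $v$. Let $\sigma\in\Gal(\cK/K)$ be its power which acts on residue fields by $\xi\mapsto\xi^q$. Fix an extension $\tau$ of $\sigma$ to $\Kb$. It commutes with $f$. Put
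\[
g=\tau^{-1}\circ f\colon\ \PP^N(\Kb)\to\PP^N(\Kb).
\]

Let $x\in\PP^N(\Kb)$, let $X$ be its orbit under $\Gal(\Kb/\cK)$, and put
\[
Y_a=g^a(X)=\tau^{-a}f^a(X)\qquad(a\ge0).
\]
The subgroup $\Gal(\Kb/\cK)$ is normal in $\Gal(\Kb/K)$, so each $Y_a$ is again a single orbit of it. On $Y_a$ the canonical height equals $q^a\hh(x)$.

\begin{definition}
Let $Y,Y'\subset\PP^N(\Kb)$ be finite sets. We say that $Y'$ is \emph{$m$-close to} $Y$ if, for every $K$-embedding $\iota\colon\Kb\to\overline{K_v}$ and every $y'\in Y'$, there is $y\in Y$ with $\iota(y)\equiv_m\iota(y')$.
\end{definition}

\begin{proposition}\label{P-close}
Put $j_0=\lceil\log_qe\rceil$, and let $m\ge1$. For all $a,b\ge j_0+m$, the set $Y_b$ is $m$-close to $Y_a$.
\end{proposition}

Note that no order is imposed on $a$ and $b$.

\begin{proof}
Fix $\iota$, and use it to regard $\Kb$ as a subfield of $\overline{K_v}$. Choose $\varphi\in\Gal(\overline{K_v}/K_v)$ acting on the residue field by $\xi\mapsto\xi^q$. It preserves $\Kb$, and it restricts to $\sigma$ on $\cK$. Hence $Y_a=\varphi^{-a}f^a(X)$.

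Let $y\in X$. It is conjugate to $x$ over $K$, so the field $K_v(y)$ has ramification index at most $e$. Let $z$ be a lift of $y$ of norm one with coordinates in this field. There is a vector $s$, with integral coordinates in an unramified extension of $K_v$, such that $\val(z_i-s_i)\ge1/e$ for all $i$. We have $\varphi(s_i)\equiv s_i^q$ and $F_i(z)\equiv z_i^q$ modulo $\pi$. Therefore
\[
\varphi(y)\equiv_{1/e}f(y).
\]

Now apply Lemma \ref{L-contract} repeatedly. After $j_0$ steps the index of the congruence is at least $\min\{q^{j_0}/e,1\}=1$. Each further step raises it by at least one. As $f$ commutes with $\varphi$, we obtain
\[
\varphi(f^a(y))\equiv_m f^{a+1}(y)\qquad(a\ge j_0+m).
\]
Applying $\varphi^{-a-1}$ shows that the points $\varphi^{-a}f^a(y)$, for $a\ge j_0+m$, are all equivalent under $\equiv_m$. As $y$ runs over $X$, the $a$-th of these points runs over $Y_a$.
\end{proof}

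\section{Extrapolation}\label{S-extra}

\subsection{Siegel's lemma.}
For a non-zero vector $c$ over a number field, let $h_2(c)=\sum_wn_w\log\|c\|'_w$. Here $\|\cdot\|'_w$ is the maximum norm at finite places and the Euclidean norm at infinite places. For a subspace $U\subset\overline\Q^{\,n}$, let $h_2(U)$ be the height of the exterior product of a basis. We use two standard facts.

First, suppose that $U$ is cut out by $r$ independent linear forms, with coefficient vectors $c_1,\dots,c_r$. Then $h_2(U)\le\sum_ih_2(c_i)$, by Schmidt's duality and Hadamard's inequality \cite{Sch}.

Second, if $U\ne0$, there is a non-zero $c\in U$ with
\begin{equation}\label{e-siegel}
h_2(c)\le\frac{h_2(U)}{\dim U}+\frac12\log\dim U+1 .
\end{equation}
This absolute form of Siegel's lemma is \cite[Lemme 4.7]{DP}. It is a consequence of Zhang's theorem on successive minima \cite{Zha}.

\subsection{The key result.}
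The next proposition follows the scheme of \cite{Dob,AD}. Its constant does not depend on the multiplicity $T$, and this is essential.

\begin{proposition}\label{P-extra}
There is a constant $C_0=C_0(f,v)>0$ with the following property. Let $T,m\ge1$ be integers. Let $Y,Y'\subset\PP^N(\Kb)$ be finite non-empty sets such that $Y'$ is $m$-close to $Y$. Put $L=2NT^2\omega(Y)$, and assume that
\begin{equation}\label{e-hyp}
L\,\hh(y)\le1\ \text{ for all }y\in Y\cup Y',\qquad Tm>C_0\log(L+1).
\end{equation}
Then $\omega(Y')\le L$.
\end{proposition}

Put $\ell=\log(L+1)$ and $n=\dim S_L$. Since $L\ge2$, we have $\ell\ge1$, and also $\log n\le N\ell$. Put $\gamma=\sum_wn_w\gamma_w$, where $w$ runs over the places of $K$. We first construct the auxiliary form.

\begin{lemma}\label{L-aux}
Under the first assumption of \eqref{e-hyp}, there is a non-zero form $\Phi=\sum_{b\in\cB_L}c_b\,b$ over $\Kb$ such that $\partial^I\Phi(z)=0$ whenever $|I|<T$ and $z$ lifts a point of $Y$, and such that
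\[
h_2(c)\le(\gamma+N+2)\,\ell .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P-extra}]
We show that the form $\Phi$ of Lemma \ref{L-aux} vanishes on $Y'$. Let $z'$ lift a point $y'\in Y'$, and suppose that $\Phi(z')\ne0$. Let $E\supset K$ be a number field containing the coordinates of $z'$ and of $c$.

At every place $w$ of $E$, the estimate \eqref{e-basis} with $I=0$ gives
\begin{equation}\label{e-away}
\log|\Phi(z')|_w\le\log\|c\|'_w+LG_w(z')+\gamma_w\ell+\tfrac12\epsilon_wN\ell .
\end{equation}
Here $\epsilon_w=1$ if $w$ is infinite, by the Cauchy--Schwarz inequality, and $\epsilon_w=0$ otherwise.

Now let $w$ lie above $v$. Choose an embedding of $\Kb$ in $\overline{K_v}$ inducing $w$. Since $Y'$ is $m$-close to $Y$, there are lifts $z''$ of $y'$ and $z$ of a point of $Y$, both of norm one, with $\|z''-z\|_v\le|\pi|_v^m$. The coefficients of $\Phi$ have absolute value at most $\|c\|'_w$, because the elements of $\cB_L$ are $v$-integral. The Taylor expansion of $\Phi$ at $z$ has no term of degree less than $T$. Hence $|\Phi(z'')|_v\le\|c\|'_w\,|\pi|_v^{mT}$. Since $G_w=\log\|\cdot\|_w$ at this place, homogeneity gives
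\begin{equation}\label{e-at}
\log|\Phi(z')|_w\le\log\|c\|'_w+LG_w(z')+mT\log|\pi|_v .
\end{equation}

Put $\lambda=-n_v\log|\pi|_v>0$. We sum \eqref{e-at} over the places above $v$ and \eqref{e-away} over the others, with weights $n_w$. By the product formula and \eqref{e-decomp},
\[
0\le h_2(c)+L\,\hh(y')+\gamma\ell+\tfrac12N\ell-\lambda mT\le(2\gamma+2N+3)\,\ell-\lambda mT .
\]
This contradicts \eqref{e-hyp} if we take $C_0=(2\gamma+2N+3)/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-aux}]
Let $U\subset\Kb^{\,n}$ be the space of coefficient vectors which satisfy the vanishing conditions, and let $r$ be its codimension. Choose a non-zero form $P$ of degree $\omega(Y)$ vanishing on $Y$. Every multiple of $P^T$ of degree $L$ satisfies the conditions. Therefore
\[
\frac{\dim U}{n}\ge\prod_{i=1}^N\Bigl(1-\frac{T\omega(Y)}{L+i}\Bigr)\ge1-\frac{NT\omega(Y)}{L}=1-\frac1{2T}.
\]
In particular $r/\dim U\le1/T$.

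The space $U$ is cut out by $r$ independent linear forms. Their coefficient vectors have the shape $(\partial^Ib(z))_{b\in\cB_L}$, where $|I|<T$ and $z$ lifts a point $y\in Y$. By \eqref{e-basis} and \eqref{e-decomp}, such a vector has height at most
\[
(L-|I|)\,\hh(y)+\gamma T\ell+\tfrac12\log n\le1+\gamma T\ell+\tfrac12N\ell .
\]
So \eqref{e-siegel} provides a non-zero $c\in U$ with
\[
h_2(c)\le\frac1T\Bigl(1+\gamma T\ell+\tfrac12N\ell\Bigr)+\tfrac12N\ell+1\le(\gamma+N+2)\,\ell .\qedhere
\]
\end{proof}

\section{The zero estimate}\label{S-zero}

\subsection{Degrees.}
We recall two facts from projective geometry.

Let $Z\subset\PP^N$ be the zero set of a family of forms of degree at most $\Delta$. Then the degrees of the irreducible components of $Z$ of codimension $s$ add up to at most $\Delta^s$. This is B\'ezout's inequality; see \cite[Proposition 3.3]{Phi}. One obtains it by raising the equations to the common degree $\Delta$ and taking $s$ general linear combinations.

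Let $W\subset\PP^N$ be reduced, of pure dimension $r=N-s<N$. Chardin \cite{Cha} proved that its Hilbert function in degree $L$ is at most $\binom{L+r}{r}\deg W$. We have
\[
\binom{L+N}{N}\Big/\binom{L+r}{r}=\prod_{i=r+1}^N\frac{L+i}{i}\ge\Bigl(1+\frac LN\Bigr)^s .
\]
Taking $L=\lfloor N(\deg W)^{1/s}\rfloor$, we find that
\begin{equation}\label{e-chardin}
W\text{ lies on a hypersurface of degree at most }N(\deg W)^{1/s}.
\end{equation}

\subsection{The dichotomy.}
We keep the notation of \S\ref{S-twist}. The following argument is of the type used in \cite{Phi,AD}, with the iterates of $g$ in place of the multiplication maps of a group.

\begin{proposition}\label{P-zero}
For every $\delta>0$ there is an integer $J=J(\delta,q,N)$ with the following property. Let $j\ge0$, and put $L=\omega(Y_j\cup\dots\cup Y_{j+J})$. Then there is $i$, with $0\le i\le J$, for which one of the following holds:
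\begin{enumerate}
\item[(a)] $\omega(Y_{j+i})\le\delta L$;
\item[(b)] $Y_{j+i}$ lies in a preperiodic $\cK$-irreducible subvariety $V\subsetneq\PP^N$ with $\deg V\le(q^JL)^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define integers $a_k$ and $J_k$ by
\[
a_0=0,\qquad J_k=\lceil(Nq^{a_k}/\delta)^N\rceil,\qquad a_{k+1}=a_k+J_k,
\]
and put $J=a_N$. Let $\Phi$ be a non-zero form of degree $L$ over $\cK$ vanishing on $Y_j\cup\dots\cup Y_{j+J}$. For $a\ge0$ put
\[
Z_a=\{y\in\PP^N(\Kb):\ \Phi(g^t(y))=0\ \text{ for }0\le t\le a\}.
\]
This is the zero set of the forms $(\tau^t\Phi)\circ F^t$, for $0\le t\le a$. They are defined over $\cK$ and have degree at most $q^aL$. Moreover,
\[
Z_{a+1}\subset Z_a\subsetneq\PP^N,\qquad g(Z_{a+1})\subset Z_a,\qquad Y_{j+i}\subset Z_a\ \text{ if }0\le i\le J-a .
\]
Each $Y_{j+i}$ is a single Galois orbit over $\cK$. So a $\cK$-subvariety which meets it contains it.

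For $0\le k\le N$, let $r_k$ be the largest dimension of a $\cK$-irreducible component of $Z_{a_k}$ that contains some $Y_{j+i}$ with $0\le i\le J-a_k$. Then
\[
N-1\ge r_0\ge r_1\ge\dots\ge r_N\ge0 .
\]
Hence $r_k=r_{k+1}$ for some $k<N$. Put $s=N-r_k$. Choose a $\cK$-irreducible component $V$ of $Z_{a_{k+1}}$ of dimension $r_k$ containing some $Y_{j+i}$ with $i\le J-a_{k+1}$.

Let $0\le t\le J_k$. Since $f$ is finite, $g^t(V)$ is $\cK$-irreducible of dimension $r_k$. It lies in $Z_{a_k}$. It contains $Y_{j+i+t}$, and $i+t\le J-a_k$. By the definition of $r_k$, it is therefore a component of $Z_{a_k}$. In particular $\deg V\le(q^{a_k}L)^s\le(q^JL)^N$.

Suppose that $g^t(V)=g^{t'}(V)$ for some $0\le t<t'\le J_k$. Then $W=f^t(V)$ satisfies $f^{t'-t}(W)=\tau^{t'-t}(W)$. The variety $W$ is defined over a number field, so it has a finite orbit under $\tau$. As $\tau$ commutes with $f$, it follows that $W$ is periodic. So $V$ is preperiodic, and (b) holds.

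Otherwise $Z_{a_k}$ has $J_k+1$ distinct components $g^t(V)$ of codimension $s$. By B\'ezout's inequality, one of them has degree at most $(q^{a_k}L)^s/J_k$. For this value of $t$, \eqref{e-chardin} gives
\[
\omega(Y_{j+i+t})\le Nq^{a_k}L\,J_k^{-1/s}\le Nq^{a_k}L\,J_k^{-1/N}\le\delta L .
\]
So (a) holds, with $i+t$ in place of $i$.
\end{proof}

\section{Points of small height}\label{S-proofs}

\subsection{Proof of Theorem \ref{T-precise}.}\label{S-mainproof}
We first fix constants that depend only on $f$, $v$ and $\eps$, in the following order. Put
\[
\eta=\frac\eps N,\qquad T=\bigl\lceil C_0(N+\eta^{-1})\log q\bigr\rceil+1,\qquad \Lambda=2NT^2,\qquad \delta=\frac1{2\Lambda^2}.
\]
Let $J=J(\delta,q,N)$ be given by Proposition \ref{P-zero}. Choose an integer
\begin{equation}\label{e-m0}
m_0>C_0\bigl(\log(2N\Lambda)+N(J+1)\log q\bigr).
\end{equation}
Given $\cK$ and $x$, put
\[
m=m_0+\lceil\eta\log_q\Omega\rceil,\qquad j=j_0+m,\qquad B=Nq^{N(m+J+1)}\,\Omega .
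\]
Recall that $q^{j_0}\le qe$.

We begin by bounding the degrees. The image under $f$ of a hypersurface of degree $t$ is a hypersurface of degree at most $q^{N-1}t$. Hence $\omega(Y_a)\le q^{(N-1)a}\omega$. Since $|Y_a|\le D$, we also have $\omega(Y_a)\le ND^{1/N}$. For $0\le a,b\le j+J$ these two bounds give
\[
q^b\omega(Y_a)\le q^{N(m+J+1)}e^N\omega\qquad\text{and}\qquad q^b\omega(Y_a)\le Nq^{m+J+1}eD^{1/N}.
\]
Therefore
\begin{equation}\label{e-B}
q^b\omega(Y_a)\le B\le B_0\,\Omega^{1+\eps},\qquad\text{where }B_0=Nq^{N(m_0+J+2)}.
\end{equation}
Set $c=1/(\Lambda B_0)$, and assume that $\hh(x)<c\,\Omega^{-1-\eps}$.

Next we check the hypotheses \eqref{e-hyp}. Let $j\le a\le j+J$, and take $Y=Y_a$, so that $L=\Lambda\,\omega(Y_a)$. Let $Y'$ be any non-empty union of sets $Y_b$ with $j\le b\le j+J$. By Proposition \ref{P-close}, $Y'$ is $m$-close to $Y$. By \eqref{e-B}, on each such $Y_b$ we have
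\[
L\,\hh=\Lambda\,\omega(Y_a)\,q^b\hh(x)\le1 .
\]
Moreover $L+1\le2\Lambda B$ and $\log\Omega\le\eta^{-1}m\log q$. Hence
\[
\log(L+1)\le\log(2N\Lambda)+N(J+1)\log q+m(N+\eta^{-1})\log q .
\]
By \eqref{e-m0} and the choice of $T$, this gives
\[
C_0\log(L+1)<m_0+(T-1)m\le Tm .
\]
So Proposition \ref{P-extra} applies to every such pair $(Y,Y')$.

We use it in both directions. Put $L'=\omega(Y_j\cup\dots\cup Y_{j+J})$. Extrapolating forwards from $Y_j$ gives
\[
L'\le\Lambda\,\omega(Y_j).
\]
Extrapolating backwards from $Y_{j+i}$ gives
\[
\omega(Y_j)\le\Lambda\,\omega(Y_{j+i})\qquad(0\le i\le J).
\]
Thus $\omega(Y_{j+i})\ge L'/\Lambda^2>\delta L'$ for every $i\le J$. Alternative (a) of Proposition \ref{P-zero} is excluded, so (b) holds.

We obtain $i\le J$ and a preperiodic $\cK$-irreducible subvariety $V\subsetneq\PP^N$ containing $Y_{j+i}$. Put $a=j+i$. The variety $\tau^a(V)$ is again preperiodic and $\cK$-irreducible, and it contains $f^a(x)$. Its degree is at most
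\[
(q^JL')^N\le(q^J\Lambda B_0)^N\,\Omega^{N(1+\eps)}.
\]
Finally, $q^a\le q^{m_0+J+2}\,e\,\Omega^\eta$. This proves Theorem \ref{T-precise}, and with it Theorem \ref{T-main}. \qed

\subsection{Proof of Corollary \ref{C-tuples}.}\label{S-tuples}
Let $f_1$ be an iterate of $f$ whose reduction is $[x_0^q:x_1^q]$, as in \S\ref{S-norm}. The orbit of $\alpha=(\alpha_1,\dots,\alpha_N)$ under $f_1\times\dots\times f_1$ is still Zariski dense. Indeed, the orbit under $f\times\dots\times f$ is a finite union of images of it under finite maps.

Identify the $N$-th symmetric power of $\PP^1$ with the space $\PP^N$ of binary forms of degree $N$. The map $f_1$ induces an endomorphism $f_N$ of $\PP^N$ of degree $q$, with good reduction at $v$. Its reduction raises the roots of a form to the power $q$, and hence raises its coefficients to the power $q$. So $f_N$ is of Frobenius type at $v$.

Let $x\in\PP^N(E)$ be the image of $\alpha$. Its orbit under $f_N$ is Zariski dense. The height of a binary form of degree $N$ differs by a bounded amount from the sum of the heights of its roots. Hence the canonical height of $x$ for $f_N$ equals $\sum_i\hh(\alpha_i)$. It remains to apply Theorem \ref{T-main} with $\cK=K$ and $e=1$. \qed

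\subsection{Examples.}\label{S-example}
Take $K=\cK=\Q$, $v=p$ and $f=[x_0^p:\dots:x_N^p]$, so that $\hh=h$. Let $\ell_1<\dots<\ell_N$ be primes different from $p$, and let $n$ be prime to $p$. Consider the point with positive real coordinates
\[
x=[1:\ell_1^{1/n}:\dots:\ell_N^{1/n}].
\]
It is unramified at $p$. Distinct monomials in its affine coordinates are distinct positive numbers. So, along the orbit of $x$, one term of any non-zero polynomial eventually dominates the others, and the orbit is Zariski dense. We have
\[
\hh(x)=\frac{\log\ell_N}{n},\qquad\omega\le n,\qquad D\le n^N .
\]
Thus $\omega\,\hh(x)$ and $D^{1/N}\hh(x)$ stay bounded while $\hh(x)$ tends to zero. The exponents in Theorem \ref{T-main} are therefore optimal up to $\eps$.

For $N\ge2$, the points $[1:\ell_1^{1/n}:1:\dots:1]$ have $e=\omega=1$, and their height tends to zero. So the density hypothesis cannot be dropped.

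Finally, consider $x=[1:p^{1/p^k}:1:\dots:1]$, for which $e=p^k$. The second coordinate of every point of $Y_a$ has valuation $p^{a-k}$. For $a<b\le k$, no point of $Y_b$ is congruent modulo $p$ to a point of $Y_a$. The delay $j_0=\lceil\log_qe\rceil$ in Proposition \ref{P-close} is therefore needed. It is the only source of the dependence on $e$ in our theorems, and removing that dependence would require a different argument for highly ramified points.

\end{document}
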